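\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\bZ{{\mathbb Z}}
\def\VB{{\mathcal{VB}}}
\def\VP{{\mathcal{VP}}}
\def\pC{{\mathcal C}}
\def\pT{{\mathcal T}}
\def\Aut{{\rm Aut}}

\begin{document}

\title{Virtual braids and the labelled Artin representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Artin's action of the braid group on a free group has been extended to the virtual braid group $\VB_n$ in several ways. Bardakov, Mikhalchishina and Neshchadim introduced an extension $\varphi:\VB_n\rightarrow\Aut(F_n*\bZ^n)$ which refines the earlier ones, and which detects the virtual braid that was used to show that those are unfaithful. The faithfulness of $\varphi$ has remained open.

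We show that $\varphi$ is not faithful for any $n\geq 4$, by giving a non-trivial element of its kernel with $16$ classical crossings. We then show that no finite list of relations accounts for this failure. For every $n\geq 4$ the kernel of $\varphi$ is not the normal closure of a finite set, and the image of $\varphi$ has a finite index subgroup with infinite second Betti number.
\end{abstract}

\maketitle

\section{Introduction}

Virtual braids play the same role for Kauffman's virtual links \cite{Ka} that ordinary braids play for classical links. They can be told apart algorithmically, by the theory of Artin groups \cite{GP}, by virtual curve diagrams \cite{Ch}, or by over-then-under tangles \cite{BDV}.

A classical braid is determined by the automorphism it induces on a free group, and this automorphism also gives a presentation for the group of the closed braid. A number of papers have looked for a virtual counterpart of this picture. We begin by recalling the representations they produced.

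\subsection{Review of the Artin representation and its virtual extensions}

The virtual braid group $\VB_n$ is generated by the classical crossings $\sigma_1,\ldots,\sigma_{n-1}$ and the virtual crossings $\rho_1,\ldots,\rho_{n-1}$. The $\sigma_i$ obey the braid relations, the $\rho_i$ obey the Coxeter relations of the symmetric group $S_n$, and
\[ \sigma_i\rho_j=\rho_j\sigma_i \quad (|i-j|>1), \qquad \rho_{i+1}\sigma_i\rho_{i+1}=\rho_i\sigma_{i+1}\rho_i. \]

Let $F_n$ be free on $y_1,\ldots,y_n$. Artin \cite{A} proved that the braid group acts faithfully on $F_n$, with $\sigma_i$ acting by $y_i\mapsto y_iy_{i+1}y_i^{-1}$ and $y_{i+1}\mapsto y_i$. Here and below, generators that are not mentioned are fixed. The simplest extension to $\VB_n$ lets $\rho_i$ exchange $y_i$ and $y_{i+1}$. It is not faithful, but its kernel is well understood. By a theorem of Fenn, Rim\'anyi and Rourke \cite{FRR}, its image is the quotient of $\VB_n$ by a single local move, one of the two forbidden moves.

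Bardakov \cite{B2} and Manturov \cite{M} obtained a finer representation by adding a free generator which is used at virtual crossings. Further representations come from the work of Silver and Williams \cite{SW} and of Boden, Dies, Gaudreau, Gerlings, Harper and Nicas \cite{BD}. Chterental \cite{Ch} found a non-trivial four-strand braid in the kernel of the Bardakov--Manturov representation. Bardakov, Mikhalchishina and Neshchadim \cite{BMN} observed that his braid lies in the kernels of the other two as well.

In the same paper they constructed a representation
\[ \varphi_M:\VB_n\rightarrow\Aut(F_n*\bZ^{2n+1}) \]
which specializes to all of the above. They showed that it has the same kernel as a simpler representation $\varphi:\VB_n\rightarrow\Aut(F_n*\bZ^n)$, in which every strand carries its own generator of $\bZ^n$ as a label. We call $\varphi$ the \textbf{labelled Artin representation}. Chterental's braid is not in its kernel \cite[Proposition 5]{BMN}. The representation $\varphi$ has since been studied in \cite{BN,BNS}, but to our knowledge no non-trivial element of its kernel has been found for any $n$.

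\subsection{Motivating the kernel elements}

In a suitable basis, a classical crossing acts on its over strand only through the label of its under strand. Suppose that strands $1$ and $2$ pass over strand $3$ in the pattern of a commutator. The effects on strands $1$ and $2$ cancel, and only the generator of strand $3$ is changed. If we do the same with strand $4$ in place of strand $3$, we get two automorphisms that commute. The two virtual braids do not commute, and so $\varphi$ is unfaithful for every $n\geq 4$ (Theorem \ref{unfaithful}). Kernel elements for related representations of flat virtual braid groups were given in \cite{CV}.

In view of \cite{FRR}, one might next hope to describe the kernel by finitely many local moves. We will show that this is impossible. For $n\geq 4$, the kernel of $\varphi$ is not finitely normally generated, and the image of $\varphi$ is not of type $FP_2$ (Theorem \ref{main}). The reason is that one of the two commutators can be displaced relative to the other by any integer $m$, and the labels remember this displacement. We detect it with a central extension made of $3\times 3$ triangular matrices, in the manner of P.~Hall's centre-by-metabelian groups \cite{H}. The case $n=3$ is not settled here.

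Section \ref{rep} sets up the representation and the crossed homomorphisms that we use to study it. Section \ref{ker} constructs the kernel elements, and Section \ref{inf} proves that infinitely many of them are needed. Section \ref{last} gives consequences for quandles and for virtual link groups.

\section{The labelled Artin representation}\label{rep}

Throughout, $[g,h]=ghg^{-1}h^{-1}$, and conjugating $x$ by $w$ means replacing it with $wxw^{-1}$.

\subsection{A formal definition and a change of basis}

Let $A$ be the free abelian group on $v_1,\ldots,v_n$, written multiplicatively, and let $F=F_n*A$.

\begin{definition}[{\cite[Theorem 2]{BMN}}]\label{phi}
The homomorphism $\varphi:\VB_n\rightarrow\Aut(F)$ is given by
\[ \varphi(\sigma_i):\begin{cases} y_i\mapsto y_iy_{i+1}y_i^{-1}\\ y_{i+1}\mapsto y_i\\ v_i\leftrightarrow v_{i+1}\end{cases}
\qquad
\varphi(\rho_i):\begin{cases} y_i\mapsto v_iy_{i+1}v_i^{-1}\\ y_{i+1}\mapsto v_{i+1}^{-1}y_iv_{i+1}\\ v_i\leftrightarrow v_{i+1}.\end{cases} \]
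\end{definition}

\begin{remark}\label{conv}
We compose automorphisms from right to left, whereas \cite{BMN} composes them from left to right. The defining relations of $\VB_n$ are preserved when words are read backwards, so the formulas define a homomorphism in either convention. To pass from one kernel to the other, read every word in the $\sigma_i^{\pm1}$ and $\rho_i$ backwards.
\end{remark}

It is convenient to use a basis in which virtual crossings act by permutations, as in \cite{BNS}. Put
\[ x_i=(v_1\cdots v_{i-1})\,y_i\,(v_1\cdots v_{i-1})^{-1}, \]
so that $F=\langle x_1\rangle*\cdots*\langle x_n\rangle*A$. Substituting into Definition \ref{phi} gives
\begin{equation}\label{sym}
\varphi(\sigma_i):\begin{cases} x_i\mapsto x_iv_i^{-1}x_{i+1}v_ix_i^{-1}\\ x_{i+1}\mapsto v_{i+1}x_iv_{i+1}^{-1}\\ v_i\leftrightarrow v_{i+1}\end{cases}
\qquad
\varphi(\rho_i):\begin{cases} x_i\leftrightarrow x_{i+1}\\ v_i\leftrightarrow v_{i+1}.\end{cases}
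\end{equation}

The pure virtual braid group $\VP_n$ is the kernel of the map $\VB_n\rightarrow S_n$ which sends both $\sigma_i$ and $\rho_i$ to $(i\ \,i+1)$. The action on the $v_i$ shows that $\ker\varphi\subset\VP_n$. For $i\neq j$ let
\[ \lambda_{ij}=\pi\,\sigma_1\rho_1\,\pi^{-1}, \]
where $\pi\in S_n=\langle\rho_1,\ldots,\rho_{n-1}\rangle$ satisfies $\pi(1)=i$ and $\pi(2)=j$. The choice of $\pi$ does not matter, since $\sigma_1\rho_1$ commutes with $\rho_k$ for $k\geq 3$. We think of $\lambda_{ij}$ as a single crossing of strand $i$ over strand $j$. By \cite{B1}, whose generators are the inverses of ours, $\VP_n$ is generated by the $\lambda_{ij}$, with defining relations
\begin{equation}\label{rels}
\lambda_{ij}\lambda_{kl}=\lambda_{kl}\lambda_{ij},\qquad \lambda_{ij}\lambda_{ik}\lambda_{jk}=\lambda_{jk}\lambda_{ik}\lambda_{ij}
\end{equation}
for distinct indices $i,j,k,l$. By \eqref{sym}, the automorphism $\varphi(\lambda_{ij})$ fixes $A$ pointwise and acts by
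\begin{equation}\label{lam}
x_i\mapsto v_jx_iv_j^{-1},\qquad x_j\mapsto (x_iv_i^{-1})\,x_j\,(x_iv_i^{-1})^{-1}.
\end{equation}

\subsection{Some crossed homomorphisms}

Let $N$ be the kernel of the map $F\rightarrow A$ that kills the $x_i$. It is free on the elements $vx_iv^{-1}$ with $v\in A$ and $1\leq i\leq n$. Its abelianization is therefore a free $\bZ[A]$-module with basis $x_1,\ldots,x_n$. For $w\in N$, let $[w]_i\in\bZ[A]$ be the coefficient of $x_i$ in the class of $w$.

Let $\pC\subset\Aut(F)$ be the group of automorphisms that fix $A$ pointwise and send every $x_j$ to a conjugate of itself. It contains $\varphi(\VP_n)$. An element $g\in\pC$ conjugates $x_j$ by a product $W_j(g)d_j(g)$, with $W_j(g)\in N$ and $d_j(g)\in A$. The centralizer of $x_j$ in $F$ is $\langle x_j\rangle$, so $d_j(g)$ is uniquely determined, and so is $[W_j(g)]_i$ for $i\neq j$.

\begin{definition}
For $g\in\pC$ and $i\neq j$, let
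\[ \chi_{ij}(g)=d_i(g)d_j(g)^{-1}\in A,\qquad f_{ij}(g)=d_j(g)^{-1}[W_j(g)]_i\in\bZ[A]. \]
We also regard $d_j$, $\chi_{ij}$ and $f_{ij}$ as functions on $\VP_n$, by way of $\varphi$.
\end{definition}

\begin{lemma}\label{cross}
Each $d_j:\pC\rightarrow A$ is a homomorphism, and for $g,h\in\pC$,
\[ f_{ij}(gh)=f_{ij}(g)+\chi_{ij}(g)f_{ij}(h). \]
\end{lemma}
\begin{proof}
The automorphism $gh$ conjugates $x_j$ by
\[ g(W_j(h))\,d_j(h)\,W_j(g)\,d_j(g). \]
Hence $d_j(gh)=d_j(g)d_j(h)$, and we may take
\[ W_j(gh)=g(W_j(h))\cdot d_j(h)W_j(g)d_j(h)^{-1}. \]
On the abelianization of $N$, the map $g$ is $\bZ[A]$-linear and multiplies each $x_i$ by $d_i(g)$. Thus
\[ [W_j(gh)]_i=d_i(g)[W_j(h)]_i+d_j(h)[W_j(g)]_i. \]
Now divide by $d_j(g)d_j(h)$.
\end{proof}

Writing $f=f_{ij}$ and $\chi=\chi_{ij}$, the lemma gives $f(g^{-1})=-\chi(g)^{-1}f(g)$, and then
\begin{align}
f([g,h])&=(1-\chi(h))f(g)-(1-\chi(g))f(h), \label{comm}\\
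f(ghg^{-1})&=\chi(g)f(h)\qquad\text{whenever }\chi(h)=1. \label{conj}
\end{align}

\begin{example}\label{gens}
From \eqref{lam} we read off
\[ d_i(\lambda_{ij})=v_j,\qquad d_j(\lambda_{ij})=v_i^{-1},\qquad f_{ij}(\lambda_{ij})=v_i. \]
Every other $d_k(\lambda_{ij})$ equals $1$, and every other $f_{kl}(\lambda_{ij})$ equals $0$. Thus $f_{ij}$ is a weighted count of the crossings of strand $i$ over strand $j$, much like the index polynomials of virtual links.
\end{example}

\section{Elements of the kernel}\label{ker}

In this section and the next, $n\geq 4$.

\subsection{Defining the braids and checking that they act trivially}

\begin{definition}\label{kappa}
For $j\in\{3,4\}$ and $m\in\bZ$, define elements of $\VP_n$ by
\[ c_j=[\lambda_{1j},\lambda_{2j}],\qquad \gamma_m=\lambda_{14}^{m}\,c_3\,\lambda_{14}^{-m},\qquad \kappa_m=[\gamma_m,c_4]. \]
\end{definition}

\begin{proposition}\label{trivial}
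For every $m\in\bZ$ we have $\varphi(\kappa_m)=1$.
\end{proposition}
\begin{proof}
Fix $j\in\{3,4\}$. For $i\in\{1,2\}$ put $z_i=x_iv_i^{-1}$ and $\hat z_i=v_j^{-1}z_iv_j$. By \eqref{lam}, $\varphi(\lambda_{ij})$ sends $\hat z_i$ to $z_i$ and conjugates $x_j$ by $z_i$. Its inverse conjugates $x_j$ by $\hat z_i^{-1}$. Applying the four factors of $c_j$ to $x_j$, starting from the right, we obtain the conjugates of $x_j$ by
\[ \hat z_2^{-1},\qquad \hat z_2^{-1}\hat z_1^{-1},\qquad z_2^{-1}\hat z_1^{-1}z_2,\qquad u=z_2^{-1}z_1^{-1}z_2z_1. \]
Each of $x_1$ and $x_2$ is conjugated once by $v_j^{-1}$ and once by $v_j$. So $\varphi(c_j)$ conjugates $x_j$ by $u$ and fixes all other generators of $F$.

The automorphism $\varphi(\lambda_{14})$ fixes $x_3$ and preserves the subgroup generated by $A$ and the $x_i$ with $i\neq 3$. This subgroup is fixed pointwise by $\varphi(c_3)$. Hence $\varphi(\gamma_m)$ conjugates $x_3$ by $u_m=\varphi(\lambda_{14})^m(u)$ and fixes all other generators.

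Both $u$ and $u_m$ lie in $\langle x_1,x_2,A\rangle$, which is fixed pointwise by $\varphi(\gamma_m)$ and by $\varphi(c_4)$. The product of these two automorphisms, in either order, therefore conjugates $x_3$ by $u_m$, conjugates $x_4$ by $u$, and fixes the other generators. So they commute.
\end{proof}

\begin{remark}
More labels would not help. Let $X$ and $L$ be sets, and suppose that $\VP_n$ acts on $X^n\times L^n$ so that $\lambda_{ij}$ changes only the $i^{\rm th}$ and $j^{\rm th}$ coordinates of $X^n$. Suppose that, for fixed labels in $L^n$, the new $i^{\rm th}$ coordinate is a bijective function of the old one, and the new $j^{\rm th}$ coordinate is a function of the old $i^{\rm th}$ and $j^{\rm th}$ coordinates. Then $\gamma_m$ changes only coordinate $3$, in a way that depends on coordinates $1,2,3$. Likewise $c_4$ changes only coordinate $4$, in a way that depends on coordinates $1,2,4$. Thus every $\kappa_m$ acts trivially.
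\end{remark}

\subsection{Non-triviality}

Let $\mu$ be the automorphism of $\VB_n$ that switches all classical crossings, so that $\mu(\sigma_i)=\sigma_i^{-1}$ and $\mu(\rho_i)=\rho_i$. Since $\lambda_{21}=\rho_1\sigma_1$, we have $\mu(\lambda_{ij})=\lambda_{ji}^{-1}$. Although $\varphi$ does not detect $\kappa_m$, it does detect its mirror image.

\begin{proposition}\label{mirror}
For every $m\in\bZ$ we have $\varphi(\mu(\kappa_m))\neq 1$.
\end{proposition}
\begin{proof}
We must show that $g=\varphi(\mu(\gamma_m))$ and $h=\varphi(\mu(c_4))$ do not commute. Here
\[ \mu(c_j)=[\lambda_{j1}^{-1},\lambda_{j2}^{-1}],\qquad \mu(\gamma_m)=\lambda_{41}^{-m}\mu(c_3)\lambda_{41}^{m}. \]
Let $B=\langle x_3,x_4,A\rangle$. By \eqref{lam}, any word in $\lambda_{31},\lambda_{32},\lambda_{41},\lambda_{42}$ and their inverses conjugates $x_3$ and $x_4$ by elements of $A$, and conjugates $x_1$ by an element of $B$. All the $d_k$ are trivial on $g$ and $h$, because $A$ is abelian. Hence $g$ and $h$ fix $B$ pointwise, and they conjugate $x_1$ by elements $W$ and $W'$ of $N\cap B$, respectively.

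It follows that $gh$ conjugates $x_1$ by $W'W$, while $hg$ conjugates it by $WW'$. As $B\cap\langle x_1\rangle=1$, it is enough to show that $W$ and $W'$ do not commute.

By \eqref{comm} and Example \ref{gens},
\[ f_{j1}(\mu(c_j))=(1-v_2^{-1})f_{j1}(\lambda_{j1}^{-1})\neq 0\qquad(j=3,4), \]
while $f_{41}(\mu(c_3))=f_{31}(\mu(c_4))=0$. Together with \eqref{conj}, this gives
\[ [W]_3\neq 0,\quad [W]_4=0,\qquad [W']_3=0,\quad [W']_4\neq 0. \]
So $W$ and $W'$ are linearly independent over $\bZ$ in the abelianization of $N$. Commuting elements of the free group $N$ are powers of a common element, so $W$ and $W'$ do not commute.
\end{proof}

\begin{theorem}\label{unfaithful}
For every $n\geq 4$, the representations $\varphi$ and $\varphi_M$ are not faithful. Their common kernel contains the non-trivial braids $\kappa_m$, $m\in\bZ$, and in particular
\[ \kappa_0=\big[\,[\lambda_{13},\lambda_{23}],\,[\lambda_{14},\lambda_{24}]\,\big]. \]
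\end{theorem}
\begin{proof}
The kernels agree by \cite[Theorem 2]{BMN}. The braid $\kappa_m$ lies in $\ker\varphi$ by Proposition \ref{trivial}, and it is non-trivial by Proposition \ref{mirror}.
\end{proof}

\section{Infinite normal generation}\label{inf}

Let $G=\varphi(\VP_n)$. The commuting pair $\varphi(\gamma_m),\varphi(c_4)$ determines a class in second homology. We will show that these classes are linearly independent in a finite index subgroup of $G$, by evaluating a product of $f_{13}$ and $f_{14}$ on them. To do so we specialize the labels so that the characters $\chi_{13}$ and $\chi_{14}$ cancel up to sign.

Let $R=\bZ[s^{\pm1}]$, and define a ring homomorphism $\theta:\bZ[A]\rightarrow R$ by
\[ \theta(v_2)=-1,\qquad \theta(v_3)=s^{-1},\qquad \theta(v_4)=s, \]
and $\theta(v_k)=1$ for all other $k$. Let $\bar\theta$ be defined in the same way with $s$ replaced by $s^{-1}$, so that $\bar\theta(v)=\theta(v)^{-1}$ for $v\in A$. Define functions $G\rightarrow R$ by
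\[ p=\theta\circ\chi_{13},\qquad a=\theta\circ f_{13},\qquad r=\bar\theta\circ\chi_{14},\qquad b=\bar\theta\circ f_{14}. \]
By Lemma \ref{cross}, $p$ and $r$ are homomorphisms to the units of $R$, and
\begin{equation}\label{ab}
a(gh)=a(g)+p(g)a(h),\qquad b(gh)=b(g)+r(g)b(h).
\end{equation}

The next lemma fails on the larger group $\pC$, and it is the key point of the proof.

\begin{lemma}\label{sign}
The homomorphism $\varepsilon(g)=p(g)r(g)$ takes values in $\{\pm1\}$ on $G$.
\end{lemma}
\begin{proof}
We have $\varepsilon=\theta(\chi_{13}\chi_{14}^{-1})=\theta(d_4d_3^{-1})$, and we evaluate this on $\lambda_{ij}$ using Example \ref{gens}. If $\{i,j\}\neq\{3,4\}$, then $d_4d_3^{-1}$ is either $1$ or $v_k^{\pm1}$ with $k\notin\{3,4\}$, and $\theta$ sends it to $\pm1$. If $\{i,j\}=\{3,4\}$, then $d_4d_3^{-1}=(v_3v_4)^{\pm1}$, and $\theta$ sends it to $1$.
\end{proof}

\begin{definition}
Let $G_0=\ker\varepsilon\subset G$. For $g,h\in G$ and $e\in R$, let
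\[ \omega(g,h)=a(g)r(g)b(h),\qquad
M(g,e)=\begin{pmatrix}\varepsilon(g)&a(g)r(g)&e\\0&r(g)&b(g)\\0&0&1\end{pmatrix}. \]
\end{definition}

Multiplying the matrices and using \eqref{ab}, we find
\begin{equation}\label{prod}
M(g,e)\,M(h,e')=M\big(gh,\ e+\varepsilon(g)e'+\omega(g,h)\big).
\end{equation}
For $g,h,k\in G_0$, associativity of this product says that
\[ \omega(g,h)+\omega(gh,k)=\omega(h,k)+\omega(g,hk). \]
In other words, $\omega$ is a $2$-cocycle on $G_0$ with coefficients in the trivial module $R$.

\begin{lemma}\label{values}
The elements $g_m=\varphi(\gamma_m)$ and $h=\varphi(c_4)$ lie in $G_0$, and
\[ \omega(g_m,h)=4s^m,\qquad \omega(h,g_m)=0. \]
\end{lemma}
\begin{proof}
Both elements lie in the commutator subgroup of $G$, so $p=r=1$ on them. By Example \ref{gens},
\[ \chi_{13}(\lambda_{23})=\chi_{14}(\lambda_{24})=v_2,\qquad \chi_{13}(\lambda_{14})=v_4. \]
Formulas \eqref{comm} and \eqref{conj} now give
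\begin{align*}
f_{13}(\gamma_m)&=v_4^m(1-v_2)v_1, & f_{14}(\gamma_m)&=0,\\
f_{13}(c_4)&=0, & f_{14}(c_4)&=(1-v_2)v_1.
\end{align*}
Thus $a(g_m)=2s^m$, $b(h)=2$, and $a(h)=b(g_m)=0$.
\end{proof}

\begin{theorem}\label{main}
Let $n\geq 4$.
\begin{enumerate}
\item The group $G_0$ has finite index in $\varphi(\VB_n)$, and $H_2(G_0;\bZ)$ has infinite rank.
\item The group $\varphi(\VB_n)$ is not of type $FP_2$. In particular it is not finitely presented.
\item The kernel of $\varphi$ is not the normal closure of any finite subset of $\VB_n$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{sign}, the index of $G_0$ is at most $2\cdot n!$. The elements $g_m$ and $h$ commute by Proposition \ref{trivial}, so the chain $[g_m|h]-[h|g_m]$ is a $2$-cycle in the bar complex of $G_0$. Evaluation of $\omega$ is a homomorphism $H_2(G_0;\bZ)\rightarrow R$, and by Lemma \ref{values} it sends the class of this cycle to $4s^m$. These elements of $R$ are linearly independent over $\bZ$. This proves the first part.

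A finitely presented group is of type $FP_2$, this property passes to subgroups of finite index, and it implies that the second integral homology is finitely generated \cite[Chapter VIII]{Br}. So the first part implies the second. The second implies the third, since $\VB_n$ is finitely presented.
\end{proof}

The same matrices give an explicit invariant of the kernel.

\begin{proposition}\label{E}
There is a homomorphism $E$ from $\ker\varphi$ to the additive group $R/\bZ s$ such that $E(\kappa_m)=4s^m$, and $E(\beta\kappa\beta^{-1})=\pm E(\kappa)$ for all $\beta\in\VP_n$ and $\kappa\in\ker\varphi$. In particular, if $m\neq 1$, then $\kappa_m$ is not in the normal closure in $\VP_n$ of $\{\kappa_l \mid l\neq m\}$.
\end{proposition}
\begin{proof}
Let $\pT$ be the group of all the matrices $M(g,e)$. By \eqref{prod}, conjugation by $M(g,e)$ sends $M(1,e')$ to $M(1,\varepsilon(g)e')$. So $Z=\{M(1,e)\mid e\in\bZ s\}$ is a normal subgroup of $\pT$. Put $M_{ij}=M(\varphi(\lambda_{ij}),0)$. We claim that $\lambda_{ij}\mapsto M_{ij}$ defines a homomorphism $\VP_n\rightarrow\pT/Z$.

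By \eqref{prod}, the two sides of a relation in \eqref{rels} give matrices that can differ only in the upper right corner. The $(1,2)$ entry of $M_{ij}$ vanishes unless $(i,j)=(1,3)$, and its $(2,3)$ entry vanishes unless $(i,j)=(1,4)$. So both corners are $0$ unless the relation involves both $\lambda_{13}$ and $\lambda_{14}$. This leaves
\[ \lambda_{13}\lambda_{14}\lambda_{34}=\lambda_{34}\lambda_{14}\lambda_{13},\qquad
\lambda_{43}\lambda_{13}\lambda_{14}=\lambda_{14}\lambda_{13}\lambda_{43}. \]
The relevant matrices are
\[ M_{13}=\begin{pmatrix}1&s&0\\0&s&0\\0&0&1\end{pmatrix},\qquad
M_{14}=\begin{pmatrix}1&0&0\\0&s^{-1}&1\\0&0&1\end{pmatrix}, \]
and $M_{34}=M_{43}^{-1}={\rm diag}(1,s,1)$. In each of the two relations the corner is $s$ on the left and $0$ on the right. This proves the claim.

An element $\kappa\in\ker\varphi$ is sent to the class of a matrix $M(1,e)$, and we let $E(\kappa)$ be the class of $e$. The conjugation formula was noted above, and $E(\kappa_m)=4s^m$ by \eqref{prod} and Lemma \ref{values}. The last statement holds because the $s^m$ with $m\neq 1$ form a basis of $R/\bZ s$.
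\end{proof}

\section{Quandles, link groups and three strands}\label{last}

\begin{remark}
Bardakov and Nasybullov \cite[Section 4]{BN} let $\VB_n$ act on the free product $Q$ of the free quandle on $y_1,\ldots,y_n$ and a trivial quandle with $n$ elements. The associated group of $Q$ is $F$. If we read $x*y$ as $yxy^{-1}$ and name the elements of the trivial quandle $v_1^{-1},\ldots,v_n^{-1}$, their action induces $\varphi$. The $F$-orbit of $y_j$ in $Q$ maps bijectively onto the conjugacy class of $y_j$ in $F$, because the centralizer $\langle y_j\rangle$ fixes $y_j\in Q$. So the quandle representation has the same kernel as $\varphi$. For $n\geq 4$ it is therefore unfaithful, and its image is not finitely presented.
\end{remark}

For $\beta\in\VB_n$, let $G_M(\beta)$ be the quotient of $F_n*\bZ^{2n+1}$ by the relations $\varphi_M(\beta)(w)=w$ for all $w$. Up to isomorphism, this group depends only on the virtual link obtained by closing $\beta$ \cite[\S 5]{BMN}. The change of convention in Remark \ref{conv} does not affect this, since reading a word backwards only reflects its closure and reverses the orientation.

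\begin{proposition}
For every $m\in\bZ$, the closure of $\kappa_m\in\VB_4$ is a non-trivial virtual link whose group $G_M$ is that of the trivial link with four components.
\end{proposition}
\begin{proof}
By Theorem \ref{unfaithful}, $G_M(\kappa_m)=F_4*\bZ^9=G_M(1)$. Suppose that the closure of $\kappa_m$ were trivial. Then so would be its mirror image, the closure of $\mu(\kappa_m)$, and $G_M(\mu(\kappa_m))$ would be isomorphic to $F_4*\bZ^9$. By Proposition \ref{mirror}, it is a proper quotient of $F_4*\bZ^9$. This is impossible, because $F_4*\bZ^9$ is finitely generated and residually finite, and hence Hopfian.
\end{proof}

For $n=2$ there are no forbidden moves, so $\varphi$ is faithful by \cite{FRR}. Our construction needs two over strands and two under strands, and it says nothing about $n=3$. That case is also open for the Bardakov--Manturov representation; see \cite{Ch} and \cite[Question 2]{BMN}.

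\begin{thebibliography}{BMN}

\bibitem[A]{A} E. Artin, \emph{Theory of braids}, Ann. of Math. (2) \textbf{48} (1947), 101--126.

\bibitem[B1]{B1} V. G. Bardakov, \emph{The virtual and universal braids}, Fund. Math. \textbf{184} (2004), 1--18.

\bibitem[B2]{B2} V. G. Bardakov, \emph{Virtual and welded links and their invariants}, Sib. Elektron. Mat. Izv. \textbf{2} (2005), 196--199.

\bibitem[BMN]{BMN} V. G. Bardakov, Yu. A. Mikhalchishina and M. V. Neshchadim, \emph{Representations of virtual braids by automorphisms and virtual knot groups}, J. Knot Theory Ramifications \textbf{26} (2017), arXiv:1603.01425. Numbering refers to the arXiv version.

\bibitem[BN]{BN} V. G. Bardakov and T. Nasybullov, \emph{Multi-switches and representations of braid groups}, arXiv:1907.09230.

\bibitem[BNS]{BNS} V. G. Bardakov, M. V. Neshchadim and M. Singh, \emph{Virtually symmetric representations and marked Gauss diagrams}, arXiv:2007.07845.

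\bibitem[BDV]{BDV} D. Bar-Natan, Z. Dancso and R. van der Veen, \emph{Over then under tangles}, arXiv:2007.09828.

\bibitem[BD]{BD} H. U. Boden, E. Dies, A. I. Gaudreau, A. Gerlings, E. Harper and A. J. Nicas, \emph{Alexander invariants for virtual knots}, J. Knot Theory Ramifications \textbf{24} (2015).

\bibitem[Br]{Br} K. S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem[Ch]{Ch} O. Chterental, \emph{Virtual braids and virtual curve diagrams}, arXiv:1411.6313.

\bibitem[CV]{CV} B. Chuzhinov and A. Vesnin, \emph{Representations of flat virtual braids by automorphisms of free group}, arXiv:2306.11239.

\bibitem[FRR]{FRR} R. Fenn, R. Rim\'anyi and C. Rourke, \emph{The braid-permutation group}, Topology \textbf{36} (1997), 123--135.

\bibitem[GP]{GP} E. Godelle and L. Paris, \emph{$K(\pi,1)$ and word problems for infinite type Artin--Tits groups, and applications to virtual braid groups}, Math. Z. \textbf{272} (2012), 1339--1364.

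\bibitem[H]{H} P. Hall, \emph{Finiteness conditions for soluble groups}, Proc. London Math. Soc. (3) \textbf{4} (1954), 419--436.

\bibitem[Ka]{Ka} L. H. Kauffman, \emph{Virtual knot theory}, European J. Combin. \textbf{20} (1999), 663--690.

\bibitem[M]{M} V. O. Manturov, \emph{On the recognition of virtual braids}, Zap. Nauchn. Sem. POMI \textbf{299} (2003), 267--286.

\bibitem[SW]{SW} D. S. Silver and S. G. Williams, \emph{Alexander groups and virtual links}, J. Knot Theory Ramifications \textbf{10} (2001), 151--160.

\end{thebibliography}

\end{document}
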